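\documentclass[11pt,a4paper,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cont}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\Leb}{\mathrm L}
\newcommand{\KTh}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ktop}{\mathrm K^{\mathrm{top}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Short proofs of two inheritance properties of the Bost conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Paravicini showed that the Bost conjecture with separable C$^*$-coefficients is inherited by the open subgroups of a second countable locally compact group, and that such a group, acting on an oriented tree, satisfies the conjecture exactly when its vertex stabilisers do. We give short proofs of both theorems. For the first, a computation with matrix units replaces the theory of Banach algebras over groupoids. For the second, a $2\times2$ matrix and a diagram chase replace Pimsner's $\KK$-equivalence.

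\medskip

\noindent \textit{Mathematics subject classification:} Primary 19K35; 46L80; 43A20; 20E08
\end{abstract}

\noindent Let $H$ be an open subgroup of a locally compact group $G$ and let $B$ be an $H$-C$^*$-algebra. Since $G/H$ is discrete, the induced algebra $\Ind_H^G B$ is a direct sum of copies of $B$, one for each coset. Extension by zero therefore embeds $\Leb^1(H,B)$ in $\Leb^1(G,\Ind_H^G B)$. Call this embedding $j_B$. The Bost assembly maps of the two groups are the rows of the square
\begin{equation}\label{Square}
\vcenter{\xymatrix{
\Ktop_*(H,B) \ar[d]_{I} \ar[r] & \KTh_*(\Leb^1(H,B)) \ar[d]^{j_{B,*}}\\
\Ktop_*(G,\Ind_H^G B) \ar[r] & \KTh_*(\Leb^1(G,\Ind_H^G B)),
}}
\end{equation}
where $I$ is the isomorphism that Chabert and Echterhoff \cite{CE} obtained in their work on the Baum--Connes conjecture. So the Bost conjecture passes from $G$ to $H$ once we know that $j_{B,*}$ is bijective and that the square commutes.

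This inheritance property is due to Paravicini \cite[Theorem~3.7]{Par}, who reaches it by way of the groupoid $G\ltimes G/H$. His proof has three parts on the Banach algebra side: the induction theorem for equivalent groupoids from \cite{ParInd}, a forgetful map for fields of Banach spaces and $\KK^{\mathrm{ban}}$-cycles, and a comparison of two different $\Leb^1$-norms on the groupoid. We use none of them and treat (\ref{Square}) directly. The map $j_{B,*}$ is bijective because $\Leb^1(G,\Ind_H^GB)$ is the closure of an increasing union of matrix algebras over $\Leb^1(H,B)$. The square commutes because $j$ is natural and sends cut-off idempotents to cut-off idempotents. For C$^*$-crossed products, the corner embedding is the familiar form of Green's imprimitivity theorem for an open subgroup. For discrete groups there is also a homotopy-theoretic version of the Bost assembly map, in which induction is part of the structure; see \cite{BEL}.

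Paravicini's second theorem \cite[Theorem~4.2]{Par} concerns actions on trees. Following Oyono-Oyono \cite{OO}, he derives it from an extension $0\to\Cont_0(X^1)\to D\to\C\to0$ and an equivariant $\KK$-equivalence between $D$ and $\Cont_0(X^0)$, both going back to Pimsner \cite{Pim86}. The analogous equivalence is also the main step in Nico's recent algebraic version \cite{Nico}. We keep the extension but do without the equivalence. It is enough that the quotient map $D\to\C$ factors through $\Cont_0(X^0)$ in $\KK^G$, and we prove this in full.

\medskip

Section~\ref{Sec:Assembly} recalls the assembly map and lists the results that we quote, apart from standard $\KTh$- and $\KK$-theory. They come from Lafforgue's construction of the map and from \cite{CE}, and \cite{Par} rests on the same foundations. In particular, the bijectivity of $I$, a substantial theorem in which no $\Leb^1$-algebra occurs, is taken from the literature both there and here. Section~\ref{Sec:Corner} deals with the right-hand arrow of (\ref{Square}), Section~\ref{Sec:Open} with its commutativity, and Section~\ref{Sec:Tree} with trees.

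\smallskip

Notation: Groups and proper spaces are locally compact, Hausdorff and second countable. A \emph{$G$-algebra} is a separable C$^*$-algebra with a strongly continuous action of $G$, and homomorphisms of $G$-algebras are equivariant $*$-homomorphisms. We write Kasparov products as compositions and put $SA=\Cont_0(\R,A)$. An open subgroup carries the restriction of the left Haar measure of the ambient group.

\section{The assembly map and its two sides}\label{Sec:Assembly}

For a $G$-algebra $A$, the Banach algebra $\Leb^1(G,A)$ has the product
\[
(f_1*f_2)(g)=\int_G f_1(k)\,k\big(f_2(k^{-1}g)\big)\,\mathrm dk .
\]
We abbreviate
\[
\cF_G(A):=\KTh_0(\Leb^1(G,A)),\qquad \cT_G(A):=\Ktop_0(G,A).
\]

\subsection{The descent and the assembly map}

The following two facts are in \cite[\S1.6]{Laf}; see in particular Proposition~1.6.10 there.
\begin{itemize}
\item[(L1)] Lafforgue's descent assigns to each $x\in\KK^G(A,B)$ a map $\cF_G(x)\colon\cF_G(A)\to\cF_G(B)$. It respects Kasparov products, and for the class of a homomorphism it is the usual induced map.
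\item[(L2)] Every element of $\KK^G(A,B)$ is a finite product of classes of homomorphisms and of inverses of $\KK^G$-invertible classes of homomorphisms.
\end{itemize}
Statement (L2) is the lemma from which Lafforgue deduces the multiplicativity in (L1). It also follows from \cite[Theorem~6.5]{Mey}.

A proper $G$-compact space $Y$ and a class $x\in\KK^G(\Cont_0(Y),A)$ determine an element $[Y,x]$ of $\cT_G(A)$, and all elements arise in this way. A \emph{cut-off function} on $Y$ is a non-negative $c\in\Cont_c(Y)$ with $\int_G c(g^{-1}y)^2\,\mathrm dg=1$ for all $y$. It gives an idempotent
\[
e_c\in\Leb^1(G,\Cont_0(Y)),\qquad e_c(g)=c\cdot g(c),
\]
whose class does not depend on $c$. The Bost assembly map \cite[\S1.7]{Laf} is
\begin{equation}\label{Assembly}
\mu^G_A\colon\cT_G(A)\to\cF_G(A),\qquad [Y,x]\mapsto\cF_G(x)[e_c].
\end{equation}
By (L1), it is natural for morphisms in $\KK^G$. In degree $n$ one replaces $A$ by $S^nA$; by naturality and Bott periodicity, only the parity of $n$ matters. We say that $G$ \emph{satisfies the Bost conjecture for $A$} if the assembly map is bijective in both degrees, and that $G$ \emph{satisfies the Bost conjecture with coefficients} if this holds for every $G$-algebra $A$.

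\subsection{The topological side}

For an open subgroup $H$ of $G$ and an $H$-algebra $B$, let $\Ind B=\Ind_H^GB$ consist of the functions $a\colon G\to B$ such that $a(gh)=h^{-1}(a(g))$ for $h\in H$ and such that $gH\mapsto\|a(g)\|$ vanishes at infinity. The group $G$ acts by left translation. Induction extends from homomorphisms to a functor $\KK^H\to\KK^G$ \cite[\S3]{Kas}, and $\Ind\Cont_0(Y)=\Cont_0(G\times_HY)$.

We quote three results of Chabert and Echterhoff \cite[Theorem~2.2, Proposition~7.1 and Section~4]{CE}. The last two are needed only for trees.
\begin{itemize}
\item[(T1)] The map $I\colon\cT_H(B)\to\cT_G(\Ind B)$, $[Y,x]\mapsto[G\times_HY,\Ind x]$, is an isomorphism.
\item[(T2)] The functor $\cT_G$ commutes with inductive limits of sequences of $G$-algebras.
\item[(T3)] If $0\to J\to A\to B\to0$ is an exact sequence of $G$-algebras, then $\cT_G(J)\to\cT_G(A)\to\cT_G(B)$ is exact.
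\end{itemize}

\section{The $\Leb^1$-algebra of an induced algebra}\label{Sec:Corner}

Let $H$ be an open subgroup of $G$ and let $B$ be an $H$-algebra. For $M\subseteq G/H$, the characteristic function of $M$ is a central projection $p_M$ in the multiplier algebra of $\Ind B$, and $g(p_M)=p_{gM}$. Put $p:=p_{\{H\}}$. Evaluation at $1\in G$ identifies $p\Ind B$ with $B$ as an $H$-algebra. Extension by zero from $H$ to $G$ thus defines an isometric homomorphism
\[
j_B\colon\Leb^1(H,B)\to\Leb^1(G,\Ind B),
\]
which is natural for homomorphisms of $H$-algebras.

\begin{proposition}\label{Prop:Corner}
The homomorphism $j_B$ induces an isomorphism in $\KTh$-theory.
\end{proposition}

\begin{proof}
Write $L:=\Leb^1(G,\Ind B)$, and let $\Delta$ be the modular function of $G$. The projections $p_M$ and the elements $k\in G$ act as contractive multipliers of $L$ in the usual way:
\begin{align*}
(p_Mf)(g)&=p_Mf(g), & (fp_M)(g)&=f(g)p_{gM},\\
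(u_kf)(g)&=k\big(f(k^{-1}g)\big), & (fu_k)(g)&=\Delta(k)^{-1}f(gk^{-1}).
\end{align*}
They satisfy $u_kp_Mu_k^{-1}=p_{kM}$ and
\begin{equation}\label{Compression}
(p_Mfp_M)(g)=p_{M\cap gM}\,f(g).
\end{equation}
For $M=\{H\}$, this formula shows that $pLp$ is the image of $j_B$.

Choose representatives $k_1=1,k_2,\dots$ of the at most countably many cosets in $G/H$. Put $M_n:=\{k_1H,\dots,k_nH\}$, and let $L_n$ be the closed subalgebra $p_{M_n}Lp_{M_n}$. The multipliers $v_i:=u_{k_i}p$ and $w_i:=pu_{k_i}^{-1}$ satisfy
\[
w_iv_l=\delta_{il}\,p,\qquad \sum_{i\le n}v_iw_i=p_{M_n}.
\]
Hence
\[
\mathrm M_n(pLp)\to L_n,\qquad (f_{il})\mapsto\sum_{i,l\le n}v_if_{il}w_l,
\]
is a bounded algebra isomorphism, with bounded inverse $f\mapsto(w_ifv_l)$. It identifies the inclusion $pLp=L_1\subseteq L_n$ with the embedding of the upper left corner. By matrix stability, this inclusion is an isomorphism in $\KTh$-theory.

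For every $g$, the sets $M_n\cap gM_n$ increase to $G/H$. By (\ref{Compression}) and dominated convergence, the increasing union of the $L_n$ is dense in $L$. Continuity of the $\KTh$-theory of Banach algebras now gives $\KTh_*(L)=\varinjlim\KTh_*(L_n)=\KTh_*(L_1)$.
\end{proof}

\noindent No bound uniform in $n$ is needed for the matrix isomorphisms, because the limit is formed inside $L$. Truncation to finite sets of cosets also occurs in \cite[Proposition~2.1]{Par}, where it serves to compare the two groupoid norms.

\section{Passing to open subgroups}\label{Sec:Open}

We continue to assume that $H$ is open in $G$. The next lemma uses Lafforgue's device of reducing a statement about $\KK$-classes to one about homomorphisms.

\begin{lemma}\label{Lem:Natural}
For all $H$-algebras $A$, $B$ and all $x\in\KK^H(A,B)$,
\[
j_{B,*}\circ\cF_H(x)=\cF_G(\Ind x)\circ j_{A,*}.
\]
\end{lemma}

\begin{proof}
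For the class of a homomorphism, the identity already holds on the $\Leb^1$-algebras. Both $\cF_H$ and $\cF_G\circ\Ind$ are functors on $\KK^H$, so the morphisms that satisfy the identity are closed under products and, when invertible, under inverses. Now apply (L2).
\end{proof}

\begin{proposition}\label{Prop:Square}
The square (\ref{Square}) commutes.
\end{proposition}

\begin{proof}
As induction commutes with suspension, it suffices to treat degree $0$. Let $[Y,x]\in\cT_H(B)$, and let $c$ be a cut-off function for the action of $H$ on $Y$. The space $Y$ is open and closed in $Y':=G\times_HY$, and $gY\cap Y=\emptyset$ for $g\notin H$. Extend $c$ by zero to $c'\in\Cont_c(Y')$. For $y\in Y$ we have
\[
\int_Gc'(g^{-1}y)^2\,\mathrm dg=\int_Hc(h^{-1}y)^2\,\mathrm dh=1.
\]
The left-hand side is a $G$-invariant function of $y\in Y'=GY$, so $c'$ is a cut-off function for $G$. The product $c'\cdot g(c')$ vanishes for $g\notin H$, and for $g\in H$ it is the extension by zero of $c\cdot g(c)$. In other words, $e_{c'}=j_{\Cont_0(Y)}(e_c)$. From (\ref{Assembly}) and Lemma~\ref{Lem:Natural} we obtain
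\[
\mu^G_{\Ind B}\,I[Y,x]=\cF_G(\Ind x)\,j_{\Cont_0(Y),*}[e_c]=j_{B,*}\,\cF_H(x)[e_c]=j_{B,*}\,\mu^H_B[Y,x].\qedhere
\]
\end{proof}

\noindent The vertical arrows of (\ref{Square}) are bijective by (T1) and Proposition~\ref{Prop:Corner}. This proves the following corollary and, on letting $B$ vary, the first theorem.

\begin{corollary}\label{Cor:Induction}
Let $H$ be an open subgroup of $G$ and let $B$ be an $H$-algebra. Then $H$ satisfies the Bost conjecture for $B$ if and only if $G$ satisfies it for $\Ind_H^GB$.
\end{corollary}

\begin{theorem}[{\cite[Theorem~3.7]{Par}}]\label{Thm:Open}
If a second countable locally compact Hausdorff group satisfies the Bost conjecture with coefficients, then so does each of its open subgroups.
\end{theorem}

\section{Groups acting on trees}\label{Sec:Tree}

All actions on discrete sets are continuous, so their stabilisers are open.

\subsection{Discrete $G$-sets and extensions}

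The first lemma is one direction of \cite[Lemma~4.1]{Par}. We deduce it from Corollary~\ref{Cor:Induction} by the same decomposition into orbits.

\begin{lemma}\label{Lem:Discrete}
Let $Z$ be a countable discrete $G$-set whose stabilisers satisfy the Bost conjecture with coefficients. Then $G$ satisfies the Bost conjecture for $\Cont_0(Z,B)$, for every $G$-algebra $B$.
\end{lemma}

\begin{proof}
For $z\in Z$, the map $f\mapsto[g\mapsto g^{-1}(f(gz))]$ is an isomorphism $\Cont_0(Gz,B)\cong\Ind_{G_z}^GB$. Corollary~\ref{Cor:Induction} therefore settles the case of one orbit, and additivity the case of finitely many. In general, $Z$ is an increasing union of invariant sets $Z_n$ with finitely many orbits. The union of the algebras $\Leb^1(G,\Cont_0(Z_n,B))$ is dense in $\Leb^1(G,\Cont_0(Z,B))$, so we can pass to the limit by (T2) and the continuity of $\KTh$-theory.
\end{proof}

From now on $G$ is fixed. We write $\cT_n(A):=\cT_G(S^nA)$ and $\cF_n(A):=\cF_G(S^nA)$, and $\mu_A$ for the assembly map in any degree.

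\begin{lemma}\label{Lem:Ladder}
An exact sequence $0\to J\xrightarrow{i}A\xrightarrow{q}B\to0$ of $G$-algebras gives, for $n\ge1$, a commutative diagram with exact rows
\[
\xymatrix@C=1.8em{
\cT_n(J)\ar[r]^{i_*}\ar[d]^{\mu_J} & \cT_n(A)\ar[r]^{q_*}\ar[d]^{\mu_A} & \cT_n(B)\ar[r]^-{\partial}\ar[d]^{\mu_B} & \cT_{n-1}(J)\ar[r]^{i_*}\ar[d]^{\mu_J} & \cT_{n-1}(A)\ar[d]^{\mu_A}\\
\cF_n(J)\ar[r]^{i_*} & \cF_n(A)\ar[r]^{q_*} & \cF_n(B)\ar[r]^-{\partial} & \cF_{n-1}(J)\ar[r]^{i_*} & \cF_{n-1}(A).
}
\]
\end{lemma}

\begin{proof}
Both $\cT_G$ and $\cF_G$ are homotopy invariant. Both are half exact, the first by (T3) and the second because $\Leb^1(G,-)$ preserves short exact sequences. For any such functor, the inclusion of $J$ in the mapping cone $C_q$ induces an isomorphism, and there is a long exact sequence whose boundary map is induced by $SB\to C_q\leftarrow J$ \cite[\S21.4]{Bla}. All maps and homotopies in that construction are equivariant, with $G$ acting trivially on the intervals. The diagram commutes because $\mu$ is natural for homomorphisms.
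\end{proof}

\subsection{Two Fredholm modules on a tree}

Let $G$ act on a countable oriented tree $X$. Thus $G$ acts on the sets $X^0$ of vertices and $X^1$ of edges, and the source and target maps $s,t\colon X^1\to X^0$ are equivariant. Let $\pi^0$ and $\pi^1$ be the permutation representations on $\ell^2X^0$ and $\ell^2X^1$, and fix a vertex $o$. We describe an even Kasparov cycle by its operator from the even to the odd part.

For a vertex $x$, define $U_x\colon\ell^2X^0\to\ell^2X^1$ as follows. Put $U_x\delta_x=0$. For $v\ne x$, let $e$ be the first edge on the geodesic from $v$ to $x$, and put $U_x\delta_v=\delta_e$ if $v=t(e)$ and $U_x\delta_v=-\delta_e$ if $v=s(e)$. Then $U_x$ maps $\delta_x^\perp$ unitarily onto $\ell^2X^1$, the differences $U_x-U_y$ have finite rank, and $\pi^1(g)U_x=U_{gx}\pi^0(g)$. So $U:=U_o$ defines a class in $\KK^G(\C,\C)$.

The next lemma is due to Julg and Valette \cite{JV}. We include the known proof by a cocycle of rotations; compare \cite{Pim87,Val,BGH}.

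\begin{lemma}\label{Lem:JV}
The class of $U$ is $1\in\KK^G(\C,\C)$.
\end{lemma}

\begin{proof}
For adjacent vertices $x,y$, let $R_\theta(x,y)$ be the rotation
\[
\delta_y\mapsto\cos\theta\,\delta_y+\sin\theta\,\delta_x,\qquad
\delta_x\mapsto\cos\theta\,\delta_x-\sin\theta\,\delta_y
\]
of $\ell^2X^0$ that fixes the other basis vectors. Then $R_\theta(y,x)=R_\theta(x,y)^{-1}$. Since $X$ is a tree, multiplying along paths extends $R_\theta$ equivariantly to all pairs of vertices, with $R_\theta(x,y)R_\theta(y,z)=R_\theta(x,z)$. Hence $\rho_\theta(g):=R_\theta(o,go)\pi^0(g)$ is a unitary representation, and $\rho_0=\pi^0$. The operator $R_\theta(o,go)-1$ has finite rank, is norm continuous in $\theta$ and is locally constant in $g$. So replacing $\pi^0$ by $\rho_\theta$ gives a homotopy of cycles.

At $\theta=\pi/2$ we have $R_\theta(x,y)\delta_y=\delta_x$ and $U_xR_\theta(x,y)=U_y$. For adjacent vertices this holds because $U_y\delta_x=-U_x\delta_y$, and the general case follows by composition. Thus $\rho_{\pi/2}$ fixes $\delta_o$, and $U\rho_{\pi/2}(g)=\pi^1(g)U$. The final cycle is the sum of the trivial representation on $\C\delta_o$ and a degenerate cycle.
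\end{proof}

Let $\chi$ be the characteristic function of the set of edges that point towards $o$, that is, of those $e$ for which $t(e)$ is nearer to $o$ than $s(e)$. The function $g(\chi)-\chi$ is supported on the geodesic from $o$ to $go$. Therefore
\[
D:=\{(f,\lambda)\in\ell^\infty(X^1)\oplus\C:\ f-\lambda\chi\in\Cont_0(X^1)\}
\]
is a $G$-algebra, with $G$ acting on the first coordinate. Putting $q(f,\lambda):=\lambda$, we get Pimsner's extension
\begin{equation}\label{Extension}
0\to\Cont_0(X^1)\to D\xrightarrow{\ q\ }\C\to0.
\end{equation}
The class $\beta$ below plays the role of the inverse in Pimsner's equivalence \cite{Pim86}, but we need not show that it is invertible.

\begin{proposition}\label{Prop:Factor}
There are $\beta\in\KK^G(D,\Cont_0(X^0))$ and $\varepsilon\in\KK^G(\Cont_0(X^0),\C)$ with $[q]=\varepsilon\circ\beta$.
\end{proposition}

\begin{proof}
Let $(f,\lambda)\in D$ act as $\lambda\oplus f$ on each of the spaces
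\[
\cH^+:=\ell^2X^0\oplus\ell^2X^1,\qquad \cH^-:=\ell^2X^1\oplus\ell^2X^1.
\]
Modulo compact operators, it acts as $\lambda(1\oplus\chi)$. The operators of the cycles below commute with the open subgroup $G_o$, so their $G$-continuity is automatic.

The operator $U\oplus\chi\colon\cH^+\to\cH^-$ represents $[q]\in\KK^G(D,\C)$. Indeed, the first summand represents $[q]$ by Lemma~\ref{Lem:JV}. The second is a compact perturbation of the degenerate cycle with operator $1$, because $(1-\chi)f$ is compact for $(f,\lambda)\in D$.

The self-adjoint unitary
\[
W:=\begin{pmatrix}1-\chi&\chi\\ \chi&1-\chi\end{pmatrix}
\]
on $\cH^-$ commutes with $1\oplus\chi$, and hence with $D$ modulo compact operators. It also commutes with $G$ modulo operators of finite rank. The same is true of the unitaries $\frac12(1+W)+\frac12e^{\mathrm i\theta}(1-W)$, $0\le\theta\le\pi$, which join $1$ to $W$. So $[q]$ is also represented by
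\[
F:=W(U\oplus\chi)=\begin{pmatrix}(1-\chi)U&\chi\\ \chi U&0\end{pmatrix}.
\]

Now decompose $\cH^\pm=\bigoplus_{v\in X^0}\cH^\pm_v$, where
\[
\cH^+_v:=\C\delta_v\oplus\ell^2(t^{-1}(v)),\qquad
\cH^-_v:=\ell^2(t^{-1}(v))\oplus\ell^2(s^{-1}(v)).
\]
The algebra $D$ preserves these summands, and $g\cH_v^\pm=\cH_{gv}^\pm$. Moreover, $F\cH^+_v\subseteq\cH^-_v$. This is clear for the second column of $F$. For the first, let $v\neq o$ and $U\delta_v=\pm\delta_e$. Then $v$ is the end of $e$ further from $o$, so $v=t(e)$ if $\chi(e)=0$ and $v=s(e)$ if $\chi(e)=1$, as required.

The sections of $(\cH^\pm_v)_v$ that vanish at infinity form equivariant Hilbert $\Cont_0(X^0)$-modules. A bounded block diagonal operator is compact on these modules if and only if its blocks are compact and their norms vanish at infinity, that is, if and only if it is compact as an operator of Hilbert spaces. Hence $F$ also defines a class $\beta\in\KK^G(D,\Cont_0(X^0))$. Let $\varepsilon$ be the class of the representation of $\Cont_0(X^0)$ by compact operators on $\ell^2X^0$, with the operator $0$. Tensoring the cycle for $\beta$ with $\ell^2X^0$ over $\Cont_0(X^0)$ gives back $(\cH^\pm,F)$. Thus $\varepsilon\circ\beta=[q]$.
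\end{proof}

\subsection{From the stabilisers to the group}

\begin{theorem}[{\cite[Theorem~4.2]{Par}}]\label{Thm:Tree}
For an action of a second countable locally compact Hausdorff group $G$ on an oriented tree $X$, the Bost conjecture with coefficients holds for $G$ exactly when it holds for every vertex stabiliser.
\end{theorem}

\begin{proof}
If it holds for $G$, then Theorem~\ref{Thm:Open} gives it for the stabilisers.

Conversely, suppose that it holds for the vertex stabilisers. As $G_e$ is open in $G_{s(e)}$, it also holds for the edge stabilisers, again by Theorem~\ref{Thm:Open}. An orbit of vertices is countable and so spans a countable invariant subtree. We may therefore assume that $X$ is countable.

Let $B$ be a $G$-algebra. Tensoring (\ref{Extension}) with $B$ gives an exact sequence
\[
0\to J\xrightarrow{i}A\xrightarrow{q}B\to0,\qquad J=\Cont_0(X^1,B),\quad A=D\otimes B.
\]
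By Lemma~\ref{Lem:Discrete}, the assembly maps for $J$ and for $\Cont_0(X^0,B)$ are bijective. By Proposition~\ref{Prop:Factor}, tensored with $B$, the map $q$ factors through $\Cont_0(X^0,B)$ in $\KK^G$. Naturality of $\mu$ then gives
\begin{equation}\label{Key}
q_*(\ker\mu_A)=0\qquad\text{and}\qquad q_*\cF_n(A)\subseteq\im\mu_B.
\end{equation}
We now chase the diagram of Lemma~\ref{Lem:Ladder}. By periodicity, the restriction $n\ge1$ is harmless.

\emph{Injectivity.} Let $x\in\ker\mu_B$. Since $\mu_J$ is injective, $\partial x=0$, so $x=q_*y$ for some $y\in\cT_n(A)$. Then $q_*\mu_Ay=0$. Since $\mu_J$ is surjective, $\mu_Ay=i_*\mu_Jz$ for some $z\in\cT_n(J)$. Thus $y-i_*z\in\ker\mu_A$, and $x=q_*(y-i_*z)=0$ by (\ref{Key}). As $B$ was arbitrary, the assembly map is injective for \emph{every} $G$-algebra, and in particular for $A$.

\emph{Surjectivity.} Let $\xi\in\cF_n(B)$, and write $\partial\xi=\mu_Jz$ with $z\in\cT_{n-1}(J)$. Then $\mu_Ai_*z=i_*\partial\xi=0$, so $i_*z=0$ by the injectivity just proved. Hence $z=\partial x$ for some $x\in\cT_n(B)$. Now $\partial(\xi-\mu_Bx)=0$, so $\xi-\mu_Bx$ lies in $q_*\cF_n(A)$. By (\ref{Key}), it follows that $\xi\in\im\mu_B$.
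\end{proof}

\end{document}
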